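\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\Pol}{\mathsf{P}_n}
\newcommand{\Sym}{\Lambda_n}
\newcommand{\extP}{\mathsf{P}^{\mathsf{ext}}_n}
\newcommand{\extL}{\Lambda^{\mathsf{ext}}_n}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\sw}[1]{\omega^{\mathsf{s}}_{#1}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge}[#1]}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}

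\title{Extended symmetric polynomials from a generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof, valid over the integers, of the structure theorem of Appel, Egilmez, Hogancamp and Lauda for the ring of extended symmetric polynomials. A single invariant generating function provides a change of odd variables after which the symmetric group acts on the even variables alone. We also determine exactly when the basis elements proposed in that theorem are invariant.
\end{abstract}

\maketitle

\tableofcontents

The nilHecke algebra is a matrix algebra over the ring $\Sym$ of symmetric polynomials. In order to categorify Verma modules, Naisse and Vaz \cite{NV1} enlarged it by odd generators $\omega_1,\dots,\omega_n$. The role of $\Sym$ then passes to the ring $\extL$ of \emph{extended symmetric polynomials}, the invariants of a twisted action of the symmetric group on polynomials in the $x_i$ and the $\omega_i$. Appel, Egilmez, Hogancamp and Lauda \cite[Theorem 3.2]{AEHL} showed that $\extL$ is an exterior algebra over $\Sym$, gave a recipe for bases in terms of divided differences, and showed that the extended polynomial ring is free over $\extL$.

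This note derives their theorem from the observation that
\[
\Omega(t)=\omega_1+(t+x_1)\,\omega_2+(t+x_1)(t+x_2)\,\omega_3+\cdots+(t+x_1)\cdots(t+x_{n-1})\,\omega_n
\]
is invariant. Its coefficients can replace the $\omega_i$ as odd variables. The twist then disappears, and the invariants can be read off. This proves all of the theorem except the recipe for bases, which follows from it by a coefficient comparison and the degree of a field extension.

We compare this with the two earlier proofs. The one in \cite{AEHL} writes invariance as a system of divided difference equations and solves the system using the longest element of a parabolic subgroup. It then uses the rank of the module of partially symmetric polynomials and two dimension counts, with Schubert polynomials supplying the generators. Independently, Naisse and Vaz \cite[\S2.3]{NV2} introduced Schur superpolynomials by means of the longest divided difference operator. They compute these in exterior degree one, establish a multiplication rule, and prove spanning by induction on leading terms. Their description does not include the recipe for bases; Reeks \cite{Reeks} adapts it to type $B$. The proof below needs no longest elements, multiplication rule, leading term induction or graded dimensions, and it never has to check directly that the system of \cite{AEHL} is solvable.

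Several ingredients are known. The products in $\Omega(t)$ form Newton's interpolation basis. The coefficients of $\Omega(t)$ are the Schubert exterior basis of \cite[\S3.4]{AEHL}, and the two-term identity behind its invariance is equivalent to a relation in \cite[Lemma 2.2]{NV2}. Lemma \ref{lem:descent} is the easy step of Galois descent. The change of odd variables appears at the end of the proof in \cite{AEHL}, and the first half of our Proposition \ref{prop:coeff} repeats a computation from \cite[Proposition 3.4]{AEHL}. The simplification consists in making the change of variables first, directly from $\Omega(t)$, and deducing the rest from it. No result of these papers is used in the proof.

One point in the statement needs care. The recipe for bases is phrased in \cite{AEHL} as an isomorphism of modules, and we prove it in that form. For $n\geq4$, however, the proposed elements need not lie in $\extL$ (Example \ref{ex:four}). We therefore also give the necessary and sufficient condition for them to form a basis of $\extL$ itself.

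\section{The polynomial ring}\label{s:pol}

Let $\kk$ be $\Q$, as in \cite{AEHL}, or $\Z$. Tensor products are over $\kk$. The group $\Sg_n$, with simple transpositions $s_i$, permutes the variables of $\Pol=\kk[x_1,\dots,x_n]$, and $\Sym=\Pol^{\Sg_n}$. The divided differences
\[
\partial_i=\frac{\id-s_i}{x_i-x_{i+1}}
\]
are $\Sym$-linear. As usual, $\partial_w=\partial_{i_1}\cdots\partial_{i_m}$ for any reduced expression $w=s_{i_1}\cdots s_{i_m}$. We use two classical facts, each of them once.

\begin{itemize}
\item[(A)] Let $\Hn\subset\Pol$ be the span of the $n!$ monomials $x_1^{i_1}\cdots x_n^{i_n}$ with $0\leq i_j\leq n-j$. The Schubert polynomials $\mathfrak{S}_w$, $w\in\Sg_n$, are another basis of $\Hn$, and multiplication $\Hn\otimes\Sym\to\Pol$ is bijective \cite[\S2.5]{Man}.

\item[(B)] If $H\subset G$ are finite groups of automorphisms of a field $K$, then $K^H$ has dimension $[G:H]$ over $K^G$ \cite[Chapter VI, \S1]{Lang}.
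\end{itemize}

\section{The extended polynomial ring}

\subsection{The definition}

Let $\extP=\Pol\otimes\Ext{\omega_1,\dots,\omega_n}$. Extend each $s_i$ to a ring endomorphism of $\extP$ by
\[
s_i(\omega_i)=\omega_i+(x_i-x_{i+1})\,\omega_{i+1},
\qquad
s_i(\omega_j)=\omega_j\quad(j\neq i),
\]
and extend $\partial_i$ by the same formula as before. An element is \emph{invariant} if all the $s_i$ fix it. The invariants form the ring
\[
\extL=\bigcap_{i=1}^{n-1}\ker\partial_i .
\]
We do not need to know in advance that the extended $s_i$ satisfy the Coxeter relations; see Remark \ref{rem:action}.

\subsection{Notations}

For a binary sequence $\beta\in\{0,1\}^n$, let $|\beta|$ be its number of ones and let $\omega_\beta=\omega_1^{\beta_1}\cdots\omega_n^{\beta_n}$. These monomials are a $\Pol$-basis of $\extP$, and we call $|\beta|$ the exterior degree of $\omega_\beta$. Since $\omega_{i+1}^2=0$,
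\begin{equation}\label{eq:action}
s_i(\omega_\beta)=
\begin{cases}
\omega_\beta+(x_i-x_{i+1})\,\omega_{s_i\beta}&\text{if }(\beta_i,\beta_{i+1})=(1,0),\\
\omega_\beta&\text{otherwise.}
\end{cases}
\end{equation}
Write $\alpha\prec\beta$ if $\beta$ is reached from $\alpha$ by one or more moves $10\to01$ in adjacent positions. Among sequences with $k$ ones, the greatest is $\tau^{(k)}=(0,\dots,0,1,\dots,1)$, the only one that admits no move.

\subsection{Grassmannian permutations}

Let $\sigma_\beta\in\Sg_n$ be the permutation whose one-line notation lists the positions of the zeros of $\beta$ in increasing order, followed by the positions of the ones in increasing order. Thus $\sigma_{\tau^{(k)}}=\id$. If $(\beta_i,\beta_{i+1})=(0,1)$, then $\sigma_{s_i\beta}=s_i\sigma_\beta$ has one more inversion than $\sigma_\beta$. Hence
\begin{equation}\label{eq:step}
\partial_{\sigma_{s_i\beta}}=\partial_i\,\partial_{\sigma_\beta}
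\qquad\text{if }(\beta_i,\beta_{i+1})=(0,1).
\end{equation}

\section{The ring of extended symmetric polynomials}

\subsection{Main result}

The following is \cite[Theorem 3.2]{AEHL}, with the criterion \eqref{eq:vanish} added.

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}[(i)]
\item The $\Sym$-module $\extL$ is free of rank $2^n$.

\item For each $\alpha\in\{0,1\}^n$ choose a polynomial $p_\alpha$ with
\begin{equation}\label{eq:norm}
p_\alpha\in\Pol^{\Sg_{n-|\alpha|}\times\Sg_{|\alpha|}},
\qquad
\partial_{\sigma_\alpha}(p_\alpha)=1,
\end{equation}
and put $\sw{\alpha}=\omega_\alpha+\sum_{\beta\succ\alpha}\partial_{\sigma_\beta}(p_\alpha)\,\omega_\beta$. Then, as $\Sym$-modules,
\begin{equation}\label{eq:iso}
\extL\simeq\bigoplus_{\alpha}\Sym\cdot\sw{\alpha}.
\end{equation}
Moreover, $\sw{\alpha}$ is invariant if and only if
\begin{equation}\label{eq:vanish}
\partial_{\sigma_\beta}(p_\alpha)=0
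\quad\text{for all $\beta$ incomparable with $\alpha$ such that $|\beta|=|\alpha|$},
\end{equation}
and the two sides of \eqref{eq:iso} are equal if and only if this holds for every $\alpha$.

\item There exist invariants $\sw{j}\in\omega_j+\sum_{l>j}\Pol\,\omega_l$ for $1\leq j\leq n$. For any such choice, multiplication is an isomorphism of rings
\[
\Sym\otimes\Ext{\sw{1},\dots,\sw{n}}\longrightarrow\extL .
\]

\item Multiplication is an isomorphism $\Hn\otimes\extL\to\extP$ of right $\extL$-modules. Either basis of $\Hn$ in \textup{(A)} therefore determines an isomorphism of rings
\[
\End_{\extL}(\extP)\simeq\mathsf{Mat}(n!,\extL).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Sequences with $|\alpha|=1$ are totally ordered, so \eqref{eq:vanish} is empty for them. The corresponding $\sw{\alpha}$ can thus always serve as the $\sw{j}$ in (iii). The first map in (iv) is called a ring isomorphism in \cite{AEHL}. Since $\Hn$ is not closed under products, this can only refer to the product transported from $\extP$.
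\end{remark}

The proof occupies \S\ref{ss:gen}--\S\ref{ss:ii}.

\subsection{Invariant odd variables}\label{ss:gen}

Let $t$ be a central variable fixed by the $s_i$.

\begin{lemma}\label{lem:newton}
The polynomial $\Omega(t)=\sum_{j=1}^n(t+x_1)\cdots(t+x_{j-1})\,\omega_j$ is invariant.
\end{lemma}

\begin{proof}
Each summand with $j\neq i,i+1$ is fixed by $s_i$. The other two add up to the $s_i$-invariant factor $(t+x_1)\cdots(t+x_{i-1})$ times $\omega_i+(t+x_i)\,\omega_{i+1}$, and
\[
s_i\bigl(\omega_i+(t+x_i)\,\omega_{i+1}\bigr)
=\omega_i+(x_i-x_{i+1})\,\omega_{i+1}+(t+x_{i+1})\,\omega_{i+1}
=\omega_i+(t+x_i)\,\omega_{i+1}.\qedhere
\]
\end{proof}

Let $\vartheta_j$ be the coefficient of $t^{j-1}$ in $\Omega(t)$. It is invariant, and it lies in $\omega_j+\sum_{l>j}\Pol\,\omega_l$ because the coefficient of $\omega_l$ in $\Omega(t)$ is monic of degree $l-1$. We write $\vartheta_\alpha=\vartheta_1^{\alpha_1}\cdots\vartheta_n^{\alpha_n}$.

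\begin{lemma}\label{lem:descent}
A $\Pol$-basis of $\extP$ consisting of invariants is a $\Sym$-basis of $\extL$.
\end{lemma}

\begin{proof}
If $\{u_r\}$ is such a basis, then $s_i(\sum_r f_ru_r)=\sum_r s_i(f_r)\,u_r$. So $\sum_r f_ru_r$ is invariant exactly when every $f_r$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i), (iii) and (iv)}

The $\vartheta_j$ show that invariants $\sw{j}$ as in (iii) exist. Any such family is unitriangular with respect to the $\omega_j$, so it is a basis of the free module $\bigoplus_j\Pol\,\omega_j$. As $\extP$ is the exterior algebra of this module,
\begin{equation}\label{eq:untwist}
\extP=\Pol\otimes\Ext{\sw{1},\dots,\sw{n}}.
\end{equation}
The $2^n$ monomials in the $\sw{j}$ are invariant, so Lemma \ref{lem:descent} gives $\extL=\Sym\otimes\Ext{\sw{1},\dots,\sw{n}}$. This proves (i) and (iii). Substituting (A) into \eqref{eq:untwist} gives
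\[
\extP=\Hn\otimes\Sym\otimes\Ext{\sw{1},\dots,\sw{n}}=\Hn\otimes\extL,
\]
with all identifications given by multiplication. The endomorphisms of a free right module with a chosen basis of size $n!$ are the $n!\times n!$ matrices, which proves (iv).\qed

\subsection{Coefficients of invariants}

Fix $0\leq k\leq n$, and put $\tau=\tau^{(k)}$ and $H=\Sg_{n-k}\times\Sg_k$. Consider the $\Sym$-linear map
\[
\Phi\colon\Pol^H\to\extP,
\qquad
\Phi(p)=\sum_{|\beta|=k}\partial_{\sigma_\beta}(p)\,\omega_\beta .
\]
The coefficient of $\omega_\tau$ in $\Phi(p)$ is $p$.

\begin{proposition}\label{prop:coeff}
The image of $\Phi$ is the set of invariants of exterior degree $k$.
\end{proposition}

\begin{proof}
Let $v=\sum_{|\beta|=k}f_\beta\,\omega_\beta$ be invariant. By \eqref{eq:action}, the coefficient of $\omega_\beta$ in the equation $v=s_i(v)$ reads
\[
f_\beta=
\begin{cases}
s_i(f_\beta)+(x_i-x_{i+1})\,s_i(f_{s_i\beta})&\text{if }(\beta_i,\beta_{i+1})=(0,1),\\
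s_i(f_\beta)&\text{otherwise.}
\end{cases}
\]
The second line shows that $f_\tau\in\Pol^H$. If $(\beta_i,\beta_{i+1})=(0,1)$, the second line applies to $s_i\beta$, so the first becomes $f_{s_i\beta}=\partial_i(f_\beta)$. Descending from $\tau$ and using \eqref{eq:step}, we get $f_\beta=\partial_{\sigma_\beta}(f_\tau)$ for all $\beta$. Thus $v=\Phi(f_\tau)$.

In particular, each of the $\binom nk$ invariants $\vartheta_\alpha$ with $|\alpha|=k$ equals $\Phi(b_\alpha)$ for some $b_\alpha\in\Pol^H$. Now let $p\in\Pol^H$ be arbitrary, and let $K=\Q(x_1,\dots,x_n)$. By (B), $K^H$ has dimension $\binom nk$ over $K^{\Sg_n}$, the fraction field of $\Sym$. So there is a nontrivial relation $g\,p=\sum_\alpha g_\alpha b_\alpha$ with $g,g_\alpha\in\Sym$. Applying $\Phi$ gives
\[
g\,\Phi(p)=\sum_{|\alpha|=k}g_\alpha\vartheta_\alpha .
\]
The $\vartheta_\alpha$ are linearly independent by \eqref{eq:untwist}, so $g\neq0$. The right side is invariant and $\extP$ is free over the domain $\Pol$, so $\Phi(p)$ is invariant.
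\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}\label{ss:ii}

The $\sw{\alpha}$ are unitriangular with respect to the $\omega_\alpha$, so they form a $\Pol$-basis of $\extP$. Their $\Sym$-span is therefore free of rank $2^n$, and \eqref{eq:iso} follows from (i). By Lemma \ref{lem:descent}, this span equals $\extL$ exactly when all the $\sw{\alpha}$ are invariant.

Let $|\alpha|=k$. The coefficient of $\omega_{\tau^{(k)}}$ in $\sw{\alpha}$ is $p_\alpha$. By Proposition \ref{prop:coeff}, $\sw{\alpha}$ is invariant if and only if it equals $\Phi(p_\alpha)$, that is, if and only if $\partial_{\sigma_\beta}(p_\alpha)=0$ for all $\beta\not\succeq\alpha$ with $|\beta|=k$. For $\beta\prec\alpha$ this is automatic, since by \eqref{eq:step} the polynomial $\partial_{\sigma_\beta}(p_\alpha)$ is an iterated divided difference of $\partial_{\sigma_\alpha}(p_\alpha)=1$. The remaining condition is \eqref{eq:vanish}.\qed

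\section{Examples and remarks}

Nothing in this section is needed for the proof. We first show that \eqref{eq:vanish} does not follow from \eqref{eq:norm}. Incomparable sequences with the same number of ones first occur for $n=4$.

\begin{example}\label{ex:four}
Let $n=4$, $\alpha=1001$ and $\beta=0110$, so that $\sigma_\alpha=s_1s_2$ and $\sigma_\beta=s_3s_2$. For $p_\alpha=(x_1+x_2)^2$ we have $\partial_2(p_\alpha)=2x_1+x_2+x_3$, and hence
\[
\partial_{\sigma_\alpha}(p_\alpha)=\partial_{\sigma_\beta}(p_\alpha)=1.
\]
So \eqref{eq:norm} holds and \eqref{eq:vanish} fails. Indeed,
\[
\sw{\alpha}=\omega_1\omega_4+(2x_1+x_2+x_3)\,\omega_2\omega_4+(x_1+x_2)^2\,\omega_3\omega_4
\]
satisfies $\partial_3(\sw{\alpha})=\omega_2\omega_4\neq0$. Replacing each $\sw{\alpha}$ by the invariant $\Phi(p_\alpha)$ does not always give a basis either, because \eqref{eq:norm} allows $p_\beta=p_\alpha$ here.
\end{example}

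\begin{remark}
Conditions \eqref{eq:norm} and \eqref{eq:vanish} can always be met together. Expanding the product $\vartheta_\alpha$ only moves ones to the right, so $\vartheta_\alpha\in\omega_\alpha+\sum_{\beta\succ\alpha}\Pol\,\omega_\beta$. Since $\vartheta_\alpha=\Phi(b_\alpha)$, the choice $p_\alpha=b_\alpha$ satisfies both conditions and gives $\sw{\alpha}=\vartheta_\alpha$. This is the Schubert basis of \cite[\S3.4]{AEHL}.
\end{remark}

\begin{remark}\label{rem:action}
In the basis $\{\vartheta_\alpha\}$ each $s_i$ acts on the coefficients only. The Coxeter relations on $\extP$ thus follow from those on $\Pol$, and $\extL=(\extP)^{\Sg_n}$.
\end{remark}

\begin{remark}
Over $\Q$ there is a canonical choice of the isomorphism \eqref{eq:iso} for every family satisfying \eqref{eq:norm}. Let $e=\frac1{n!}\sum_{w\in\Sg_n}w$ be the symmetrizer, which is also used in \cite[\S3.4]{AEHL} to produce generators. By \eqref{eq:action}, each $s_i$ preserves the affine space $\omega_\alpha+\sum_{\beta\succ\alpha}\Pol\,\omega_\beta$, and so does $e$. The invariants $e(\sw{\alpha})$ are therefore unitriangular, and they form a $\Sym$-basis of $\extL$ by Lemma \ref{lem:descent}. Hence $e$ restricts to an isomorphism $\bigoplus_\alpha\Sym\cdot\sw{\alpha}\to\extL$, which is the identity when \eqref{eq:vanish} holds for all $\alpha$.
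\end{remark}

\begin{thebibliography}{AEHL18}

\bibitem[AEHL18]{AEHL}
A.~Appel, I.~Egilmez, M.~Hogancamp, and A.~D. Lauda, \emph{A DG-extension of symmetric functions arising from higher representation theory}, J. Comb. Algebra \textbf{2} (2018), 169--214, \href{https://arxiv.org/abs/1704.00713}{arXiv:1704.00713}. Statements and numbering refer to the arXiv version.

\bibitem[Lan02]{Lang}
S.~Lang, \emph{Algebra}, revised third ed., Graduate Texts in Mathematics, vol.~211, Springer, New York, 2002.

\bibitem[Man01]{Man}
L.~Manivel, \emph{Symmetric functions, Schubert polynomials and degeneracy loci}, SMF/AMS Texts and Monographs, vol.~6, American Mathematical Society, Providence, RI, 2001.

\bibitem[NV18a]{NV1}
G.~Naisse and P.~Vaz, \emph{An approach to categorification of Verma modules}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 1181--1241.

\bibitem[NV18b]{NV2}
G.~Naisse and P.~Vaz, \emph{On 2-Verma modules for quantum $\mathfrak{sl}_2$}, Selecta Math. (N.S.) \textbf{24} (2018), 3763--3821, \href{https://arxiv.org/abs/1704.08205}{arXiv:1704.08205}.

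\bibitem[Ree17]{Reeks}
M.~Reeks, \emph{Extended nilHecke algebras and symmetric functions in type B}, \href{https://arxiv.org/abs/1710.10698}{arXiv:1710.10698}.

\end{thebibliography}

\end{document}
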